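\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alem}{Lemma}[section]
\newtheorem{aprop}[alem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\ri{\mathrm{i}}\def\tr{\operatorname{tr}}\def\ord{\operatorname{ord}}
\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cV{\mathcal V}

\begin{document}

\begin{center}
{\Large\bf Compact forms of the trigonometric van Diejen system\\[1mm]
for all generic real couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the compact forms of the classical trigonometric van Diejen system,
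the five-coupling $BC_n$ version of the Ruijsenaars--Schneider system.
When the momenta are angles, the Hamiltonian is real over certain chambers of the
configuration space. For every $n\geq2$ and all real couplings outside a locally
finite union of hyperplanes, we prove that exactly one chamber can be completed to a
compact phase space. Its closure is the set of minima of an explicit convex piecewise
affine function. The completion is the only compact component of the real locus of a
quasi-Hamiltonian reduction for $\mathrm{GL}(2n,\bC)$. The completed system is
Liouville integrable and self-dual, and its action variables fill the polytope of the
dual couplings. Examples include $\bC P^n$, other toric manifolds, and systems with
colliding particles.
\end{abstract}

\section{Introduction}

The trigonometric van Diejen system \cite{vD} is the $BC_n$ member of the
Ruijsenaars--Schneider family of integrable many-body systems. It has a pair coupling
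$g$ and four boundary couplings $g_1,\dots,g_4$, and its quantization is diagonalized
by the Koornwinder polynomials. We study the real form whose momenta are angles.

Let $n\ge2$. The indices $a,b$ run over $\{\pm1,\dots,\pm n\}$, the indices $j,k$
over $\{1,\dots,n\}$, and $x_{-j}:=-x_j$. Put
\be
V_a(x):=\frac{\prod_{r=1}^4\sin(x_a+g_r)}{\sin^2 2x_a}
\prod_{b\neq\pm a}\frac{\sin(x_a+x_b+g)}{\sin(x_a+x_b)},
\qquad W_j:=V_jV_{-j}.
\ee
The Hamiltonian and the symplectic form are
\be
H=\sum_{j=1}^n\Big(2\sqrt{W_j}\cos\theta_j-V_j-V_{-j}\Big),
\qquad \sum_{j=1}^n \mathrm d\theta_j\wedge\mathrm dx_j,
\label{H}\ee
and the positions lie in the alcove $\cA:=\{0<x_1<\dots<x_n<\pi/2\}$.
The arguments of the sines form the sets
\be
\Psi:=\{x_a+g_r\}\cup\{x_a+x_b+g\mid b\ne\pm a\},\qquad
R:=\{2x_a\}\cup\{x_a+x_b\mid b\neq\pm a\},
\ee
where the pairs $\{a,b\}$ are unordered. The hyperplanes $\psi(x)\in\pi\bZ$,
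$\psi\in\Psi$, cut $\cA$ into open \emph{chambers}. Let $C$ be a chamber on which all
$W_j$ are positive. A \emph{compact form over $C$} is a compact symplectic manifold
that contains $C\times\bT^n$ as a dense open symplectic submanifold and to which $H$
extends smoothly. The problem is to find the couplings and the chambers for which a
compact form exists.

In type $A$, compact forms were introduced by Ruijsenaars \cite{R} for small coupling.
Feh\'er and Klim\v c\'\i k \cite{FKl} derived them by quasi-Hamiltonian reduction, and
Feh\'er and Kluck \cite{FK} extended the construction to all generic couplings; see
also \cite{FD}. In type $BC_n$, a finite-dimensional quantum model is provided by the
multivariable $q$-Racah polynomials \cite{vDS}. Deriving the classical five-coupling
system by reduction was a long-standing problem (see \cite{FG}). Chalykh and Ryan
\cite{CR} solved it in the holomorphic setting, using a character variety proposed in
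\cite{EGO}. To our knowledge, the compact real forms have not been determined for
$n\ge2$.

We solve this problem for \emph{non-resonant} couplings. Define the dual couplings by
\be
\begin{aligned}
2\hat g_1&=g_1-g_2+g_3-g_4,& 2\hat g_2&=-g_1+g_2+g_3-g_4,\\
2\hat g_3&=g_1+g_2+g_3+g_4,& 2\hat g_4&=-g_1-g_2+g_3+g_4.
\end{aligned}
\label{dual}\ee
This is an involution. Throughout, the couplings are real and satisfy
\be
mg+\sum_r m_rg_r\notin\pi\bZ,\qquad mg+\sum_r m_r\hat g_r\notin\pi\bZ
\label{nonres}\ee
for all non-zero $(m,m_1,\dots,m_4)\in\bZ^5$ with entries of modulus at most $2n$.
No smallness or ordering of the couplings is assumed.

The answer is governed by a single function. Let $\vartheta$ be the $\pi$-periodic
function equal to $t(\pi-t)$ on $[0,\pi]$, and set
\be
L(x):=\sum_{\psi\in\Psi}\vartheta(\psi(x))-\sum_{\alpha\in R}\vartheta(\alpha(x)),
\qquad \Delta:=\{x\in\bar\cA\mid L(x)=\min L\}.
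\label{L}\ee
We shall prove that $\Delta$ is always a convex polytope of full dimension $n$
(Theorem~\ref{flat}). Our main result is that \emph{its interior carries a compact
form, and no other chamber does} (Theorem~\ref{main}). The action variables of this
compact form fill the polytope $\hat\Delta$ of the couplings $(g,\hat g_r)$, and a
symplectomorphism exchanges positions and actions (Theorem~\ref{selfdual}).

The compact form will be a component of a pseudo-unitary character variety of the
four-holed sphere. Compact components of this kind were found in rank two by Benedetto
and Goldman \cite{BG} and in higher rank by Tholozan and Toulisse \cite{TT}.
Wu \cite{Wu} obtains them from minima of the energy in non-abelian Hodge theory, and we
claim no novelty for the bare existence of a compact component. The new results are its
uniqueness, its polytope, and its identification with the only compactifiable chamber.
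Our proofs do not use Hodge theory.

Several tools are borrowed. The counting of signs in Proposition~\ref{nec} adapts the
proof of Theorem 7 of \cite{FK}. Sums like (\ref{L}) occur in the asymptotics of
elliptic hypergeometric integrals \cite{Ra,Ar}. The compactness proof is modelled on the
monopole formula \cite{CHZ} and on Teleman's description of Coulomb branches by two
charts \cite{Te}.

Section 2 describes the reduced phase space. The classification is in Section 3 and
examples are in Section 4. Two steps in the proof of the main theorem are carried out in
the appendices.

\section{The reduced phase space for generic couplings}

The coordinates and the Hamiltonian found in this section are essentially those of
\cite{CR}. We derive them from a model that stays regular when particles collide,
since Appendix A depends on this property.

\subsection{Recall of the reduction}

Put $y_a:=e^{2\ri x_a}$, $q:=e^{2\ri g}$, $t_r:=e^{2\ri g_r}$, $\mu:=t_3t_4/q$ and
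$\kappa:=t_3t_4q^{n-1}$. Consider the semisimple conjugacy classes of
$\mathrm{GL}(2n,\bC)$ with the following eigenvalues, the multiplicities being in
brackets:
\be
\begin{aligned}
\cC_1&:\ 1\,[n],\ (t_1t_2)^{-1}\,[n];&\qquad \cC_2&:\ t_1\,[n],\ t_2\,[n];\\
\cC_3&:\ t_3\,[n],\ t_4\,[n];& \cC_4&:\ 1\,[n],\ \mu^{-1}\,[n-1],\ \kappa^{-1}\,[1].
\end{aligned}
\ee
The reduced phase space is
\be
P:=\{(B_1,\dots,B_4)\in\cC_1\times\dots\times\cC_4\mid B_1B_2B_3B_4=1\}/\mathrm{GL}(2n,\bC).
\ee
Choose $N$ eigenvalues from each class. Their product is a monomial in $q$ and the $t_r$
with exponents of modulus at most $n$, and all exponents vanish only if $N=0$ or $N=2n$.
By (\ref{nonres}), the product differs from $1$ for $0<N<2n$. Hence every quadruple is
irreducible. Under this condition $P$, if non-empty, is a smooth affine variety of
dimension $2n$ \cite[Theorem 2.1.5]{HLR1} and is connected \cite[Theorem 1.1.1]{HLR2}.
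Its regular functions are generated by the traces of words in the $B_i$.

The variety $P$ carries a holomorphic symplectic form $\Omega$, of which we need two
standard properties \cite{Go,GHJW,AMM}.
\begin{itemize}
\item[(G1)] The class functions $f$ of $Y:=B_1B_2$ Poisson commute. The flow of $f(Y)$
conjugates $B_1,B_2$ by $\exp(t\nabla f(Y))$ and fixes $B_3,B_4$.
\item[(G2)] $\Omega$ is preserved by passing to the contragredient representation and by
twisting with a character. It changes sign under orientation-reversing homeomorphisms of
the four-holed sphere.
\end{itemize}
By (G2), the map
\be
\iota(B):=\big(B_1^T,\ (B_1^T)^{-1}B_2^TB_1^T,\ B_4^TB_3^T(B_4^T)^{-1},\ B_4^T\big)
\ee
is anti-symplectic. It transposes $B_1$, $B_4$ and $Y$.

The anti-holomorphic involution $\sigma\colon B_i\mapsto(B_i^\dagger)^{-1}$ also acts on
$P$. Its fixed set $P_\bR$ is a real analytic manifold of dimension $2n$. It consists of
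the quadruples that preserve a non-degenerate Hermitian form.

\subsection{A polynomial model}

For non-zero $s,t,Q$ consider the Askey--Wilson Hecke operator (cf.\ \cite{NS})
\be
(Tf)(y):=f(y)+c(y)\big(f(1/(Qy))-f(y)\big),\qquad c(y):=\frac{(1-sy)(1-ty)}{1-Qy^2}.
\ee
It commutes with multiplication by $\chi:=y+(Qy)^{-1}$. The ring $\bC[y^{\pm1}]$ is free
over $\bC[\chi]$ with basis $1,y^{-1}$, and
\be
T1=1,\qquad Ty^{-1}=s+t-sty=(s+t-st\chi)+(st/Q)\,y^{-1}.
\label{T}\ee
Therefore $(T-1)(T-st/Q)=0$ and $(y^{-1}T-s)(y^{-1}T-t)=0$. Write $T_0$ and $T_1$ for the
operators with $(s,t,Q)=(t_1^{-1},t_2^{-1},1)$ and $(s,t,Q)=(t_3,t_4,q)$, respectively.

For $x\in\bC^n$ define
\be
p(y):=\prod_{j=1}^n(y+y^{-1}-y_j-y_j^{-1}),\qquad \cE_x:=\bC[y^{\pm1}]/(p).
\ee
We identify $\cE_x$ with $\cV:=\operatorname{span}\{y^{-n},\dots,y^{n-1}\}$. This space
has the basis $\chi^m,\chi^my^{-1}$ with $0\le m<n$, so it is stable under $y^{-1}T_1$.
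The operator $T_0$ commutes with $p$ and therefore acts on $\cE_x$.

\begin{lem}\label{model}
For any $x\in\bC^n$ and any invertible $\eta\in\cE_x$, the operators
\be
B_1=\eta T_0\eta^{-1},\quad B_2=B_1^{-1}y,\quad B_3=y^{-1}T_1|_{\cV},\quad B_4=(yB_3)^{-1}
\label{B}\ee
on $\cE_x$ define a point of $P$, which depends holomorphically on $(x,\eta)$.
\end{lem}

\begin{proof}
The product is $1$, and (\ref{T}) shows that $B_1,B_2,B_3$ lie in the required classes.
Let $\cV':=\operatorname{span}\{y^{1-n},\dots,y^{n-1}\}$. By (\ref{T}), $T_1$ preserves
$\cV'$, with eigenvalues $1\,[n]$ and $\mu\,[n-1]$, and
$T_1y^{-n}\in-\kappa y^n+\cV'$. If $f_{-n}$ denotes the coefficient of $y^{-n}$ in
$f\in\cV$, it follows that
\be
B_4^{-1}f=T_1f+\kappa f_{-n}\,p .
\label{B4}\ee
Thus $B_4^{-1}$ acts on $\cV/\cV'$ by $\kappa$. Since $1,\mu,\kappa$ are distinct,
$B_4\in\cC_4$. All matrix entries in the monomial basis of $\cV$ are holomorphic.
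\end{proof}

Call $x$ \emph{regular} if $\alpha(x)\notin\pi\bZ$ for all $\alpha\in R$, and
\emph{generic} if in addition $\psi(x)\notin\pi\bZ$ for all $\psi\in\Psi$.
For regular $x$ we use the values $f(y_a)$ as coordinates on $\cE_x$, so that $Y$ is
diagonal. The quadruple (\ref{B}) then depends on $\eta$ only through
$h_a:=\eta(y_{-a})/\eta(y_a)$, where $h_{-a}=h_a^{-1}$.

Let $\Pi$ be the spectral projector of $B_1$ for the eigenvalue $1$, and $E$ that of
$B_4$ for $\kappa^{-1}$. From the formula for $T_0$, the only entries of $\Pi$ that can
be non-zero are
\be
\Pi_{aa}=u_a,\qquad \Pi_{-a,a}=u_ah_a,\qquad
u_a:=\frac{\sin(x_a+g_1)\sin(x_a+g_2)}{\sin(g_1+g_2)\sin2x_a}.
\label{Pi}\ee
Equation (\ref{B4}) gives $(B_4^{-1}-1)(B_4^{-1}-\mu)f=\kappa f_{-n}T_1p$ in $\cE_x$, and
the residue theorem gives $f_{-n}=-\sum_bf(y_b)/(y_bp'(y_b))$. Hence
\be
E_{ab}=-\frac{(T_1p)(y_a)}{(\kappa-1)(1-q^{-n})\,y_bp'(y_b)},\qquad
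(T_1p)(y_a)=c(y_a)p(qy_a).
\label{E}\ee
With $\beta:=g_3+g_4+(n-1)g$, this yields $E_{aa}=-E_{a,-a}=z_a$, where
\be
z_a:=\frac{\sin g}{\sin ng\,\sin\beta}\,\frac{\sin(x_a+g_3)\sin(x_a+g_4)}{\sin 2x_a}
\prod_{b\ne\pm a}\frac{\sin(x_a+x_b+g)}{\sin(x_a+x_b)} .
\label{z}\ee
So $V_a=Ku_az_a$ with $K:=\sin(g_1+g_2)\sin\beta\sin ng/\sin g$. If $Y_a$ is the
spectral projector of $Y$ for $y_a$, we obtain the gauge invariant quantities
\be
\zeta_a:=-K\tr(Y_aEY_{-a}\Pi)=V_ah_a,\qquad \zeta_j\zeta_{-j}=W_j .
\label{zeta}\ee

\subsection{The van Diejen system on a dense open subset}

\begin{lem}\label{chart}
At every point of $P$ the spectrum of $Y$ has the form $\{y_a\}$ for some $x\in\bC^n$.
For generic $x$, the points with this spectrum are parametrized bijectively by
$(h_1,\dots,h_n)\in(\bC^*)^n$.
\end{lem}

\begin{proof}
Let $x$ be generic. Different $h$ give different points by (\ref{zeta}). Take any point
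of $P$ at which $Y$ has the spectrum $\{y_a\}$. The model triple $(Y,B_3,B_4)$ is
irreducible, because $Y$ is diagonal with simple spectrum and $E$ has no zero entry.
The dimensions of the three centralizers add up to $(2n)^2+2$. In this situation Katz's
rigidity theorem \cite[Theorem 1.1.2]{Ka} says that every triple with product $1$ in the
same classes is conjugate to the model. So we may assume that the two triples are equal.

The quadratic relations of $B_1,B_2$ imply that they commute with $Y+Y^{-1}$. On each
two-dimensional eigenspace of $Y+Y^{-1}$ they act irreducibly, since
$y_j\notin\{t_1^{\pm1},t_2^{\pm1}\}$. An irreducible pair of $2\times2$ matrices is
determined up to conjugation by the spectra of the two matrices and of their product.
Thus $(B_1,B_2)$ is conjugate to the model pair by a diagonal matrix $\eta$.

The points just described form a subset of dimension $2n$ of the irreducible variety
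$P$. The first assertion follows by continuity.
\end{proof}

Let $P^\circ\subset P$ be the dense open subset where $x$ is generic. On it, define
$\theta_j$ locally by $\zeta_{\pm j}=\sqrt{W_j}\,e^{\pm\ri\theta_j}$.

\begin{prop}\label{local}
After rescaling $\Omega$ by a constant independent of the couplings,
$\Omega=\sum_j\mathrm d\theta_j\wedge\mathrm dx_j$ on $P^\circ$, and the regular function
$-K\tr(E\Pi)$ restricts to $H$. For a chamber $C$, the part of $P_\bR$ lying over $C$ is
$C\times\bT^n$ if all $W_j$ are positive on $C$, and is empty otherwise.
\end{prop}

\begin{proof}
By (G1), the $x_j$ commute and their Hamiltonian vector fields are a fixed multiple of
$\partial/\partial\theta_j$. After rescaling,
$\Omega-\sum_j\mathrm d\theta_j\wedge\mathrm dx_j$ is therefore the pull-back of a
two-form in the variables $x$. The map $\iota$ fixes $x$ and exchanges $\zeta_a$ with
$\zeta_{-a}$. It reverses both $\theta$ and $\Omega$, so this two-form vanishes.

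Equations (\ref{Pi})--(\ref{zeta}) give $-K\tr(E\Pi)=\sum_aV_a(h_a-1)=H$.
For real regular $x$, the involution $\sigma$ replaces $Y_a,E,\Pi$ by their adjoints,
and hence $\zeta_a$ by $\bar\zeta_{-a}$. Its fixed points over $C$ are thus given by
\be
|\zeta_j|^2=W_j,\qquad j=1,\dots,n,
\label{real}\ee
which proves the last assertion.
\end{proof}

Analytic continuation gives $\sigma^*\Omega=\bar\Omega$ on $P$, so $P_\bR$ is a real
symplectic manifold. The relation (\ref{real}) holds at all points of $P_\bR$ with real
regular $x$, because $\zeta_j\zeta_{-j}=W_j$ extends from $P^\circ$ by continuity.

\begin{rem}\label{sign}
Over a chamber, the signs of the invariant Hermitian form on the eigenlines of $Y$ are,
up to an overall sign, those of the $z_a$. The form need not be definite, so compactness
does not follow from the construction.
\end{rem}

\section{Classification of the compact forms}

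Write $\dot\psi$ for the linear part of $\psi\in\Psi$. Let $e_j$ be the standard basis
of $\bR^n$ and $e_{-j}:=-e_j$. For $x,\lambda\in\bR^n$ put
\be
\Psi_x:=\{\psi\in\Psi\mid\psi(x)\in\pi\bZ\},\qquad
R_x:=\{\alpha\in R\mid\alpha(x)\in\pi\bZ\},
\ee
\be
N_x(\lambda):=\sum_{\psi\in\Psi_x}|\dot\psi(\lambda)|-\sum_{\alpha\in R_x}|\alpha(\lambda)|.
\ee
Non-resonance has the following consequence.
\begin{itemize}
\item[(D)] The linear parts of the elements of $\Psi_x$ are pairwise non-proportional,
and none of them is proportional to an element of $R_x$.
\end{itemize}
On each chamber define the integers
\be
\nu_j:=\sum_{\psi\in\Psi}\dot\psi(e_j)\Big\lfloor\frac{\psi(x)}\pi\Big\rfloor
=\sum_{v}\Big(\Big\lfloor\frac{v+x_j}\pi\Big\rfloor-\Big\lfloor\frac{v-x_j}\pi\Big\rfloor\Big),
\label{nu}\ee
where $v$ runs over the $2n+2$ numbers $g_r$ and $x_b+g$, $b\ne\pm j$. Each summand on
the right is $0$ or $1$. The denominator of $W_j$ is a square, so $W_j$ has the sign
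$(-1)^{\nu_j}$.

\begin{lem}\label{convex}
The function $L$ is piecewise affine on $\bR^n$, with gradients in $2\pi\bZ^n$.
It is convex on $\bar\cA$, and on a chamber $\partial_jL=2\pi(\nu_j-2j)$.
At every point $x$ where $L$ is minimal,
\be
N_x(\lambda)\ge0\qquad\text{for all }\lambda\in\bR^n .
\label{Npos}\ee
\end{lem}

\begin{proof}
The function $\phi(t):=\vartheta(t)+t^2$ is convex and piecewise affine, with derivative
$\pi(2\lfloor t/\pi\rfloor+1)$. Both $\sum_\psi\dot\psi(x)^2$ and
$\sum_\alpha\alpha(x)^2$ equal $4(n+1)|x|^2$, and the linear terms of
$\sum_\psi\psi(x)^2$ cancel. Hence
\be
L=\sum_\psi\phi\circ\psi-\sum_\alpha\phi\circ\alpha+\text{const}.
\ee
Since $\sum\dot\psi=\sum\alpha=0$, the gradients lie in $2\pi\bZ^n$. On $\cA$ the roots
$2x_j$ and $x_k\pm x_j$, $k>j$, take values in $(0,\pi)$. The second sum is therefore
affine on $\bar\cA$, with $j$-th derivative $4\pi j$. This gives convexity and the
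formula for $\partial_jL$. Finally, the one-sided derivatives of $L$ at $x$ in the
directions $\lambda$ and $-\lambda$ add up to $2\pi N_x(\lambda)$.
\end{proof}

The function $L$ is invariant under signed permutations and translations by $\pi\bZ^n$,
and $\bar\cA$ is a fundamental domain for these. So $\Delta$ is a non-empty convex
polytope. A convex piecewise affine function can of course have a single minimum point.
The next theorem shows that $L$ never does.

\begin{thm}\label{flat}
The polytope $\Delta$ has dimension $n$. Its interior $\Delta^+$ is a chamber, and it is
the only chamber on which $\nu_j=2j$ for all $j$. All $W_j$ are positive on $\Delta^+$.
\end{thm}

\begin{proof}
Among the minimum points of $L$ in $\bR^n$, choose $x$ with $|\Psi_x|$ smallest. We claim
that $\Psi_x$ is empty. Suppose not, and call an index $a$ \emph{bound} if
$\dot\psi(e_a)\ne0$ for some $\psi\in\Psi_x$.

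For $\xi\in\bR/\pi\bZ$, let $d(\xi)$ be the number of indices $a$ with $x_a\equiv\xi$.
Then $d(-\xi)=d(\xi)$. Let $w(\xi)$ be the number of the eight points $\pm g_r$ that are
congruent to $\xi$. If $x_a\equiv\xi$, then at most $w(\xi)+d(\xi+g)+d(\xi-g)$ elements
of $\Psi_x$ involve $x_a$. The roots $\pm(x_a-x_b)$ with $b\ne a$ and $x_b\equiv\xi$
belong to $R_x$. Therefore
\be
N_x(e_a)\le 2+\big[w(\xi)+d(\xi+g)+d(\xi-g)-2d(\xi)\big].
\label{site}\ee

Take a maximal string $\xi_1,\dots,\xi_m$, with $\xi_{l+1}=\xi_l+g$ and $d(\xi_l)>0$,
that contains the position of a bound index. By (\ref{nonres}) it does not close up, and
$\sum_lw(\xi_l)\le1$. The sum of the brackets in (\ref{site}) along the string is at most
$1-d(\xi_1)-d(\xi_m)<0$. Hence some index $a$ on the string has $N_x(e_a)\le1$.

This index is bound. Otherwise (\ref{Npos}) would force $a$ to be alone at its position
$\xi$, and $\xi\pm g$ could be occupied only by $-a$. Since $d$ is even, the string would
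then contain no index other than $\pm a$, contrary to its choice.

The one-sided derivatives of $L/2\pi$ at $x$ along $e_a$ and $-e_a$ are non-negative
integers with sum $N_x(e_a)\le1$. One of them is zero. A small move in that direction
keeps $L$ minimal and makes $\Psi_x$ strictly smaller. This contradiction proves the
claim.

Now (\ref{Npos}) shows that $R_x$ is also empty. Thus $L$ is affine, hence constant, near
$x$, and $\Delta$ has dimension $n$. Inside $\cA$ the gradient of $L$ jumps across every
hyperplane $\psi\in\pi\bZ$ and is constant on each chamber. Consequently $\Delta^+$ is a
chamber. By convexity it is the only chamber with zero gradient, that is, with
$\nu_j=2j$. These integers are even, so $W_j>0$.
\end{proof}

\begin{prop}\label{nec}
Let $C$ be a chamber on which all $W_j$ are positive. If $H$ is bounded on
$C\times\bT^n$, then $C=\Delta^+$.
\end{prop}

\begin{proof}
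Varying $\theta_j$ shows that each $W_j$ is bounded on $C$. We prove that
\be
0<\nu_1<\nu_2<\dots<\nu_n<2n+2 .
\label{chain}\ee
Since the $\nu_j$ are even, this forces $\nu_j=2j$, and Theorem~\ref{flat} applies.

Fix $x\in C$ and $j<n$, and put $s:=x_{j+1}-x_j$. The forms $\pm(x_j+x_{j+1})+g$
contribute equally to $\nu_j$ and $\nu_{j+1}$. Hence $\nu_{j+1}-\nu_j$ is the sum of the
non-negative terms
\[
\Big\lfloor\frac{v+x_{j+1}}\pi\Big\rfloor-\Big\lfloor\frac{v+x_j}\pi\Big\rfloor,\qquad
\Big\lfloor\frac{v-x_{j}}\pi\Big\rfloor-\Big\lfloor\frac{v-x_{j+1}}\pi\Big\rfloor,\qquad
2\Big\lfloor\frac{g+s}\pi\Big\rfloor-2\Big\lfloor\frac{g-s}\pi\Big\rfloor,
\]
where $v$ runs over the $g_r$ and the $x_b+g$ with $|b|\ne j,j+1$. Suppose that all these
terms vanish, and move $x_j,x_{j+1}$ symmetrically to their midpoint. No $\psi\in\Psi$
takes a value in $\pi\bZ$ on this path, the endpoint included. The numerator of $W_j$
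stays away from zero while its denominator tends to zero, which contradicts boundedness.

If $\nu_1=0$, all summands in (\ref{nu}) vanish for $j=1$, and the same argument applies
to the motion $x_1\to0$. If $\nu_n=2n+2$, all summands equal $1$ for $j=n$, and it
applies to $x_n\to\pi/2$. This proves (\ref{chain}).
\end{proof}

We can now state the main results.

\begin{thm}\label{main}
For any $n\geq2$ and any real couplings subject to (\ref{nonres}), the real locus $P_\bR$
has exactly one compact connected component $M$. It is a compact form of the system
(\ref{H}) over $\Delta^+$. The Hamiltonian is real analytic on $M$, and the positions
extend to a continuous map of $M$ onto $\Delta$. No other chamber admits a compact form.
\end{thm}

\begin{proof}
By Proposition~\ref{local} and Theorem~\ref{flat}, $U:=\Delta^+\times\bT^n$ is a
connected open subset of $P_\bR$. Let $M$ be its closure. Every regular function on the
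affine variety $P$ is bounded on $U$ (Proposition~\ref{bounded}), so $M$ is compact.
It is also open in $P_\bR$ (Proposition~\ref{open}). Thus $M$ is a component and a
compact form, with the analytic Hamiltonian $-K\tr(E\Pi)$. The spectrum of $Y$ extends
the positions continuously. Proposition~\ref{nec} excludes the other chambers.

Let $M'$ be any compact component. It is totally real of dimension $2n$, so it contains a
point of $P^\circ$. The functions $\tr Y$ and $\tr Y^2$ are real on $P_\bR$, and their
flows preserve $M'$. These flows fix $x$ and multiply $\zeta_j$ by
$\exp(\ri ct\sin2x_j)$ and $\exp(\ri c't\sin4x_j)$, with real $c,c'\ne0$. By compactness,
$\sin2x_j$ and $\sin4x_j$ are real. Since $\sin2x_j\ne0$, the number $\cos2x_j$ is real
too, and hence so is $x_j$. By Proposition~\ref{local}, $M'$ contains $C\times\bT^n$ for
some chamber $C$. Proposition~\ref{nec} gives $C=\Delta^+$, so $M'=M$.
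\end{proof}

A hat will mark the objects attached to the couplings $(g,\hat g_r)$.
Put $\tau:=e^{2\ri\hat g_3}$.

\begin{thm}\label{selfdual}
On $M$ the matrix $\tau^{-1}B_2B_3$ has the spectrum $\{e^{\pm2\ri\hat x_j}\}$, where
$\hat x$ maps $M$ continuously onto $\hat\Delta$, and
\be
H=\sum_{j=1}^n\Big(\sin^2\hat x_j-\sin^2\big(\hat g_3+(j-1)g\big)\Big).
\label{Hact}\ee
The system is Liouville integrable, and the $\hat x_j$ are action variables on the dense
open set $\hat x^{-1}(\hat\Delta^+)$. There is a symplectomorphism $M\to\hat M$ that
turns actions into positions and positions into actions. In particular, $\Delta$ and
$\hat\Delta$ have the same volume.
\end{thm}

\begin{proof}
By (\ref{dual}) and (G2), the formula
\be
\cD(B):=\big(t_3^{-1}B_3^T,\ t_3\tau^{-1}B_2^T,\ \tau B_1^T,\ B_4^T\big)
\ee
defines an anti-symplectic map $P\to\hat P$ with inverse $\hat\cD$. It commutes with
$\sigma$, so the uniqueness in Theorem~\ref{main} gives $\cD(M)=\hat M$. Moreover,
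$\hat Y\circ\cD=\tau^{-1}(B_2B_3)^T$. Thus $\hat x$ is the pull-back of the position map
of $\hat M$. Its components generate commuting $2\pi$-periodic flows on
$\hat x^{-1}(\hat\Delta^+)$. The traces of the first $n$ powers of $\tau^{-1}B_2B_3$ are
analytic, independent and in involution on $M$.

The map $\hat\iota$ commutes with $\sigma$ and preserves the spectra of $\hat Y$ and of
$\hat B_4\hat B_1=(\hat B_2\hat B_3)^{-1}$. Hence $\hat\iota\circ\cD$ is the required
symplectomorphism. The symplectic volume of $M$ is $(2\pi)^n\operatorname{vol}\Delta$.

It remains to prove (\ref{Hact}). Let $S:=\sum_j2\cos2\hat x_j$, so that
$\tr(B_1^{-1}B_4^{-1})=\tau S$ and $\tr(B_1B_4)=S/\tau$. We have
\[
B_4^{-1}+\mu B_4=1+\mu+(\kappa-1)(1-q^{-n})E,
\]
\[
B_1^{-1}=1+t_1t_2-t_1t_2B_1=t_1t_2+(1-t_1t_2)\Pi .
\]
Multiplying the first identity by $B_1^{-1}$ and taking the trace gives
\[
\tau(1-q^{-1})S=(1-q^{-n})\big(1+\tau^2q^{n-1}+(\kappa-1)(1-t_1t_2)\tr(E\Pi)\big).
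\]
This says that $S=\sum_j2\cos2(\hat g_3+(j-1)g)+4K\tr(E\Pi)$, which is (\ref{Hact}).
\end{proof}

\section{On examples of compact forms}

If $\Delta\subset\cA$, the positions are smooth on $M$ and generate an effective action
of $\bT^n$. Then $M$ is the toric manifold with moment polytope $\Delta$ \cite{De}.
Otherwise particles can collide. This parallels the division into types (i) and (ii) in
\cite{FK}.

Let $\gamma_1<\gamma_2<\gamma_3<\gamma_4$ be the distances of the $g_r$ from $\pi\bZ$, in
increasing order, and put $\Gamma:=\gamma_3-\gamma_2$. In each example below the strict
inequalities define a chamber, and (\ref{nu}) gives $\nu_j=2j$ on it.

\medskip\noindent{\bf Projective space.} If $0<(n-1)g<\Gamma$, then $\Delta$ is the
simplex
\be
x_1\ge\gamma_2,\qquad x_{j+1}-x_j\ge g,\qquad x_n\le\gamma_3 .
\ee
Hence $M$ is $\bC P^n$, with lines of area $2\pi(\Gamma-(n-1)g)$. By Remark~\ref{sign},
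the Hermitian form is definite if $(g_3,g_4)=(\gamma_2,\gamma_3)$, and has signature
$(n,n)$ if $(g_3,g_4)=(\gamma_1,\gamma_2)$.

\medskip\noindent{\bf Beyond the collapse of the simplex.} Let $n\ge3$ and suppose that
\[
0<g<\min(\gamma_2-\gamma_1,\gamma_4-\gamma_3),\qquad
\lfloor(n-3)/2\rfloor\, g<\Gamma<(n-1)g .
\]
Then $\Delta$ is given by
\be
x_1\le\gamma_2\le x_2,\quad x_{n-1}\le\gamma_3\le x_n,\quad
x_{j+1}-x_j\le g,\quad x_{j+2}-x_j\ge g .
\ee
The two outer particles now lie outside $(\gamma_2,\gamma_3)$. If $n\ge4$ and
$\Gamma<(n-2)g$, the polytope meets the wall $x_2=x_3$. Collisions therefore occur for
arbitrarily small $g$ at fixed $n$.

\medskip\noindent{\bf A heptagon.} Let $n=2$ and take non-resonant couplings with
$(g,\gamma_1,\dots,\gamma_4)$ close to $\frac{\pi}{180}(80,2,42,48,88)$. Then $\Delta$ is
given by
\be
\gamma_1\le x_1\le\gamma_2,\quad \gamma_3\le x_2\le\gamma_4,\quad
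x_2-x_1\le g\le x_1+x_2\le\pi-g .
\ee
All seven inequalities define edges, and $\Delta\subset\cA$. So $M$ is a toric
four-manifold with second Betti number $5$. By contrast, every type (i) phase space of
\cite{FK} is a projective space.

\section{Conclusion}

We have shown that the trigonometric van Diejen system has a self-dual compact form for
all non-resonant real couplings, and that only one chamber admits a compact form.
Both the position polytope and the action polytope are found by minimizing the convex
function (\ref{L}), which is a linear programming problem.

Resonant couplings, for which $P$ may be singular, were not treated. It also remains to
describe the fibres of the position map over the walls of $\cA$, as was done in type $A$
in \cite{FD}. Finally, quantizing the systems whose polytope is not a simplex should lead
to finite orthogonality relations beyond those of \cite{vDS}.

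\appendix

\section{Boundedness of the regular functions}

Let $F\neq0$ be a regular function on $P$. In the model of Lemma~\ref{model} it is a
finite sum
\be
F=\sum_{\lambda\in\bZ^n}f_\lambda(x)h^\lambda,\qquad h^\lambda:=\prod_jh_j^{\lambda_j}.
\ee
The coefficients are rational in the $y_j$, with poles only on the hyperplanes
$\alpha\in\pi\bZ$. Relabelling the $y_a$ shows that $f_{w\lambda}(wx)=f_\lambda(x)$ for
every signed permutation $w$. Since $V_j/V_{-j}=\prod_\psi(\sin\psi)^{\dot\psi(e_j)}$,
equation (\ref{real}) gives
\be
|f_\lambda h^\lambda|=|f_\lambda|\prod_{\psi\in\Psi}|\sin\psi|^{-\dot\psi(\lambda)/2}
\qquad\text{on }U=\Delta^+\times\bT^n.
\label{size}\ee
We show that each of these terms is bounded. Put $\alpha^\vee:=e_a+e_b$ for
$\alpha=x_a+x_b$, $b\neq\pm a$, and $\alpha^\vee:=e_a$ for $\alpha=2x_a$.

\begin{alem}\label{cond}
(a) On each hyperplane $\psi\in\pi\bZ$, the function $f_\lambda$ vanishes to order at
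least $\dot\psi(\lambda)$.

(b) If $Q$ is a polynomial of degree $l$, then $\sum_{m}Q(m)f_{\lambda+m\alpha^\vee}$ has
a pole of order at most $l$ on each hyperplane $\alpha\in\pi\bZ$.
\end{alem}

\begin{proof}
The map $\iota$ sends $h_j$ to $V_{-j}/(V_jh_j)$. The coefficient of $h^{-\lambda}$ in
the regular function $F\circ\iota$ is therefore
$f_\lambda\prod_\psi(\sin\psi)^{-\dot\psi(\lambda)}$. It has poles only on root
hyperplanes, and (a) follows by (D).

For (b), work near a generic point of the hyperplane $\varepsilon=0$, where
$\varepsilon-\alpha\in\pi\bZ$. Choose $h_0\in(\bC^*)^n$ with $h_0^{\alpha^\vee}=1$ and
$v\in\bC^n$ with $v\cdot\alpha^\vee=1$, and put $h=h_0e^{s\varepsilon v}$ with $s\in\bC$.
For $\alpha=x_a-x_b$, $b\neq\pm a$, prescribe $\eta(y_a)=\eta(y_b)=1$,
$\eta(y_{-a})=h_a$ and $\eta(y_{-b})=h_b$. For $\alpha=2x_a$ prescribe $\eta(y_a)=1$ and
$\eta(y_{-a})=h_a$. Treat the remaining pairs of nodes as in the latter case.

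The values at colliding nodes differ by a holomorphic multiple of $\varepsilon$. The
interpolating element $\eta\in\cE_x$ is thus holomorphic and invertible across
$\varepsilon=0$. By Lemma~\ref{model}, $F(x,h_0e^{s\varepsilon v})$ is holomorphic there.
Varying $h_0$ separates the cosets of $\bZ\alpha^\vee$, so
$\sum_mf_{\lambda+m\alpha^\vee}e^{s\varepsilon m}$ is holomorphic. Differentiating at
$s=0$ gives (b).
\end{proof}

For a meromorphic germ $f$ at $x$, the \emph{initial form} is the quotient of the lowest
homogeneous Taylor terms of its numerator and denominator. We denote its degree by
$\ord_xf$.

\begin{alem}\label{order}
For all $x\in\Delta$ and all $\lambda$ with $f_\lambda\ne0$,
\be
\delta(\lambda):=\ord_xf_\lambda-\frac12\sum_{\psi\in\Psi_x}\dot\psi(\lambda)\ \ge\ 0 .
\ee
\end{alem}

\begin{proof}
Let $\Lambda$ be the finite set on which $\delta$ is smallest, and let $\lambda$ be a
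vertex of its convex hull. It suffices to treat this $\lambda$.

For $\alpha\in R_x$, the reflection $s_\alpha$ fixes $x$ modulo $\pi\bZ^n$. It therefore
preserves $\sum_{\Psi_x}\dot\psi$, $\delta$ and $\Lambda$. As $\lambda$ is a vertex, the
points of $\Lambda$ on the line $\lambda+\bZ\alpha^\vee$ lie in the segment from
$\lambda$ to $s_\alpha\lambda=\lambda-\alpha(\lambda)\alpha^\vee$. Also
$\sum_{\Psi_x}\dot\psi$ is constant on this line. So the coefficients at lattice points
of the line outside the segment have strictly larger order at $x$ than $f_\lambda$.

Apply Lemma~\ref{cond}(b) with a polynomial $Q$ of degree $|\alpha(\lambda)|$ whose zeros
correspond to the lattice points of the segment other than $\lambda$. The initial form of
the resulting sum is $Q(0)$ times that of $f_\lambda$. Hence the initial form of
$f_\lambda$ has a pole of order at most $|\alpha(\lambda)|$ along $\alpha=0$.
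By Lemma~\ref{cond}(a), it vanishes to order at least $\max(\dot\psi(\lambda),0)$ along
$\dot\psi=0$ for each $\psi\in\Psi_x$.

These hyperplanes are distinct by (D), except that $\alpha$ and $-\alpha$ define the same
one, and there are no other poles. Counting degrees, we find
\[
\ord_xf_\lambda\ge\sum_{\psi\in\Psi_x}\max(\dot\psi(\lambda),0)
-\frac12\sum_{\alpha\in R_x}|\alpha(\lambda)| .
\]
Thus $\delta(\lambda)\ge\frac12N_x(\lambda)$, which is non-negative by (\ref{Npos}).
\end{proof}

\begin{aprop}\label{bounded}
Every regular function on $P$ is bounded on $U$.
\end{aprop}

\begin{proof}
Up to a factor bounded above and below, (\ref{size}) has the form
$|G|\prod_\ell\ell^{\,c_\ell}$. Here $G$ is entire, the $c_\ell$ are real, and $\ell$
runs over finitely many affine functions that are positive on $\Delta^+$.
Lemma~\ref{order} says that
\be
\ord_xG+\sum_{\ell(x)=0}c_\ell\ge0\qquad\text{for all }x\in\Delta .
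\label{ordG}\ee
Take a flag of faces $\Phi_0\subset\dots\subset\Phi_n=\Delta$, with barycentres
$b_0,\dots,b_n$. The corresponding simplex of the barycentric subdivision is covered by
\[
x(t)=b_0+t_1(b_1-b_0)+t_1t_2(b_2-b_1)+\dots+t_1\cdots t_n(b_n-b_{n-1}),
\qquad t\in[0,1]^n .
\]
If $\ell$ vanishes on $\Phi_{k-1}$ but not on $\Phi_k$, then $\ell(x(t))$ is
$t_1\cdots t_k$ times a convex combination of the positive numbers
$\ell(b_k),\dots,\ell(b_n)$. If $\ell(b_0)>0$, then $\ell(x(t))$ is positive on the whole
cube.

Let $o_k$ be the order of $G$ at a generic point of $\Phi_{k-1}$. Since
$x(t)\in\Phi_{k-1}$ for $t_k=0$, the function $G(x(t))$ is divisible by
$\prod_kt_k^{o_k}$. Our expression is therefore a bounded function times
$\prod_kt_k^{m_k}$, where $m_k$ is the left side of (\ref{ordG}) at a generic point of
$\Phi_{k-1}$. All $m_k$ are non-negative, and there are finitely many flags.
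\end{proof}

\section{Openness of the completion}

It remains to show that the closure $M$ of $U$ has no boundary in $P_\bR$.

\begin{alem}\label{codim}
A face of $\Delta$ contained in $\partial\cA$ has codimension at least three.
\end{alem}

\begin{proof}
Let $x$ be a relatively interior point of the face. The hyperplanes through $x$ defined
by $\Psi_x$ and $R_x$ do not meet $\Delta^+$, so they contain the face. We find three
independent ones among them.

Suppose that $2x_j\in R_x$. Since $N_x(e_j)\ge0$, at least four elements of $\Psi_x$
involve $x_j$. By (D), their linear parts are, up to sign, distinct forms $x_j\pm x_k$.
At least two values of $k$ occur, which gives rank at least three.

Otherwise $\alpha=x_{j+1}-x_j\in R_x$ for some $j$, and at least two elements of $\Psi_x$
involve $x_j$. By (D), their linear parts are, up to sign, distinct members of the list
$x_j$, $x_j+x_{j+1}$, $x_j\pm x_k$ with $k\ne j,j+1$. The first two cannot both occur,
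since that would give $2g_r\pm g\in\pi\bZ$. Any other two members of the list are
linearly independent together with $\alpha$.
\end{proof}

\begin{aprop}\label{open}
$M$ is open in $P_\bR$.
\end{aprop}

\begin{proof}
Suppose that the boundary $D$ of $M$ in $P_\bR$ is non-empty. As $M$ is the closure of an
open set, $D$ locally separates $P_\bR$. It is semialgebraic, so it has dimension $2n-1$.
Near a generic point of its top-dimensional part there are analytic coordinates $(w,s)$
in which $D=\{s=0\}$ and $U=\{s>0\}$. We may also assume that $x$ maps this piece of $D$
into the relative interior of a single face $\Phi$ of $\Delta$. Its codimension $r$ is
positive, since all points of $P_\bR$ over $\Delta^+$ belong to $U$.

Let $w$ range over a set of positive measure. The collar $0<s<\epsilon$ over this set has
symplectic volume at least $c\epsilon$, with $c>0$. By Proposition~\ref{local}, its
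volume is at most $(2\pi)^n$ times the Lebesgue measure of its image under $x$.

Suppose first that $\Phi\subset\partial\cA$. For fixed $w$, the $x_a(w,s)$ are Puiseux
series in $s$. They and all their conjugates are real for $s>0$, so only powers of
$s^{1/2}$ occur. Thus $x(w,s)-x(w,0)=O(s^{1/2})$. After passing to a smaller set of
positive measure, this bound is uniform in $w$. The collar then has volume
$O(\epsilon^{r/2})$. This is a contradiction, since $r\ge3$ by Lemma~\ref{codim}.

Otherwise $Y$ has simple spectrum near our point. On $P_\bR$ the spectrum is stable under
$y\mapsto1/\bar y$, so it stays on the unit circle nearby, and $x$ is real analytic
there. The collar has volume $O(\epsilon^r)$, which forces $r=1$. By (D), exactly one
$\psi$ takes a value in $\pi\bZ$ on the relative interior of $\Phi$, so some $W_j$
changes sign across $\Phi$. But $W_j=|\zeta_j|^2\ge0$ by (\ref{real}). Hence all nearby
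points of $P_\bR$ lie over $\Delta$. Those in $P^\circ$ are dense and belong to $U$.
Our point is therefore interior to $M$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small\setlength{\itemsep}{0pt}

\bibitem{AMM} A. Alekseev, A. Malkin and E. Meinrenken, Lie group valued moment maps,
J. Differential Geom. 48 (1998) 445--495.

\bibitem{Ar} A. Arabi Ardehali, High-temperature asymptotics of supersymmetric partition
functions, JHEP 07 (2016) 025.

\bibitem{BG} R.L. Benedetto and W.M. Goldman, The topology of the relative character
varieties of a quadruply-punctured sphere, Experiment. Math. 8 (1999) 85--103.

\bibitem{CR} O. Chalykh and B. Ryan, DAHAs of type $C^\vee C_n$ and character varieties,
arXiv:2410.23456.

\bibitem{CHZ} S. Cremonesi, A. Hanany and A. Zaffaroni, Monopole operators and Hilbert
series of Coulomb branches of 3d $\mathcal N=4$ gauge theories, JHEP 01 (2014) 005.

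\bibitem{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application
moment, Bull. Soc. Math. France 116 (1988) 315--339.

\bibitem{vD} J.F. van Diejen, Difference Calogero--Moser systems and finite Toda chains,
J. Math. Phys. 36 (1995) 1299--1323.

\bibitem{vDS} J.F. van Diejen and J.V. Stokman, Multivariable $q$-Racah polynomials,
Duke Math. J. 91 (1998) 89--136.

\bibitem{EGO} P. Etingof, W.L. Gan and A. Oblomkov, Generalized double affine Hecke
algebras of higher rank, J. Reine Angew. Math. 600 (2006) 177--201.

\bibitem{FD} L. Feh\'er and H.R. Dullin, Spherical singularities in compactified
Ruijsenaars--Schneider systems, arXiv:2604.18023.

\bibitem{FG} L. Feh\'er and T.F. G\"orbe, On a Poisson--Lie deformation of the $BC_n$
Sutherland system, arXiv:1508.04991.

\bibitem{FKl} L. Feh\'er and C. Klim\v c\'\i k, Self-duality of the compactified
Ruijsenaars--Schneider system from quasi-Hamiltonian reduction,
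Nucl. Phys. B 860 (2012) 464--515.

\bibitem{FK} L. Feh\'er and T.J. Kluck, New compact forms of the trigonometric
Ruijsenaars--Schneider system, Nucl. Phys. B 882 (2014) 97--127.

\bibitem{Go} W.M. Goldman, Invariant functions on Lie groups and Hamiltonian flows of
surface group representations, Invent. Math. 85 (1986) 263--302.

\bibitem{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein, Group systems,
groupoids, and moduli spaces of parabolic bundles, Duke Math. J. 89 (1997) 377--412.

\bibitem{HLR1} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic
analysis on character and quiver varieties, Duke Math. J. 160 (2011) 323--400.

\bibitem{HLR2} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic
analysis on character and quiver varieties II, Adv. Math. 234 (2013) 85--128.

\bibitem{Ka} N.M. Katz, Rigid Local Systems, Princeton University Press, 1996.

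\bibitem{NS} M. Noumi and J.V. Stokman, Askey--Wilson polynomials: an affine Hecke algebra
approach, in: Laredo Lectures on Orthogonal Polynomials and Special Functions,
Nova Science, 2004.

\bibitem{Ra} E.M. Rains, Limits of elliptic hypergeometric integrals,
Ramanujan J. 18 (2009) 257--306.

\bibitem{R} S.N.M. Ruijsenaars, Action-angle maps and scattering theory for some
finite-dimensional integrable systems III, Publ. RIMS 31 (1995) 247--353.

\bibitem{Te} C. Teleman, The r\^ole of Coulomb branches in 2D gauge theory,
J. Eur. Math. Soc. 23 (2021) 3497--3520.

\bibitem{TT} N. Tholozan and J. Toulisse, Compact connected components in relative
character varieties of punctured spheres, arXiv:1811.01603.

\bibitem{Wu} C. Wu, Minimal energy local systems on curves, arXiv:2503.19250.

\end{thebibliography}

\end{document}
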